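\documentclass[a4paper,envcountsame]{llncs}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\lend}{{\triangleleft}}
\newcommand{\rend}{{\triangleright}}

\title{The Collatz Map Has No Tame Ranking Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We show that a large class of termination arguments
cannot prove the Collatz conjecture.
Call a function on the positive integers \emph{tame} if,
wherever the digit string of its argument is cut in two,
comparing its value with a threshold is one fixed
semialgebraic or o-minimal condition
on boundedly many real numbers extracted from the two parts.
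This covers regular sequences,
weighted automata with real, arctic or tropical weights,
and their algebraic, exponential and lexicographic combinations.
We prove that in every base not divisible by three,
no tame function into a well-order is a ranking function for the Collatz map.
We also obtain that no matrix interpretation over these semirings
removes any rule from the rewriting system of Yolcu, Aaronson and Heule.
The proof constructs growing orbit segments
whose end points both look uniformly random to tame functions.
\end{abstract}


\section{Introduction}
\label{sec:introduction}

The Collatz conjecture is a termination problem.
It states that the loop \texttt{while ($x \geq 2$) do $x := T(x)$} with
\[
T(x) :=
\begin{cases}
x/2 & \text{if $x$ is even,} \\
(3x+1)/2 & \text{if $x$ is odd}
\end{cases}
\]
stops on every positive integer.
Equivalently, there is a \emph{ranking function}:
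a map $g$ into a well-ordered set with $g(T(x)) < g(x)$ for all $x \geq 2$.
Termination provers look for such a map within a parametrized class.
When a search fails, we usually do not learn
whether the class is too weak or the parameters were too few.

Yolcu, Aaronson and Heule~\cite{YAH23} turned this into a concrete attack.
They encoded the conjecture as a string rewriting system with eleven rules
and searched for matrix interpretations,
which compute a rank by multiplying one matrix per digit.
The method proved nontrivial weakenings of the conjecture.
They left open whether it can prove the conjecture itself.
More generally, one may ask whether \emph{any} finite-dimensional summary
of the digits of $x$ can rank the Collatz map.

In this paper we give a negative answer for all \emph{tame} functions.
Cut the digits of $x$ into a high part and a low part.
From each part, extract $d$ real numbers in any way whatsoever.
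Tameness asks that the truth of $g(x) \leq \tau$ can be read off
from these $2d$ numbers by one fixed formula,
built for instance from addition, multiplication, exponentiation and comparisons.
The extraction may depend on the cut and on $\tau$,
and it need not be computable.

Let us look at three attempts to rank $T$ in binary.
The first is the length of $x$.
It fails because $T^j(2^j m - 1) = 3^j m - 1$:
a number that ends in many ones is about to grow.
The second attempt adds a penalty for the trailing ones.
This takes care of odd steps,
but an even step can uncover a new run of ones.
The third attempt therefore penalizes runs of ones wherever they occur.
Now the segment
\[
681 = 1010101001_2
\;\to\; 1022 \;\to\;
511 = 111111111_2
\;\to\; \cdots \;\to\; 19682
\]
shows that growth can hide behind a different pattern.
Each pattern can be recognized by a slightly larger automaton,
so one might hope that some sufficiently clever function sees them all.

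We show that growth can be hidden from all tame functions.
For every large $R$ we construct a random orbit segment
that starts in $[R,2R)$ and almost always ends above $R^{1+\gamma}$,
for a fixed $\gamma > 0$.
A tame function can hardly distinguish either end point
from a uniformly random integer of that size that is prime to $3$.
So if a tame function never increases along orbits
and is at most $\tau$ on most such integers of one large size,
then the same is true at a much larger size, and so on forever.
A ranking function cannot behave like this.

We define tame functions in Section~\ref{sec:tame} and prove
in Section~\ref{sec:incompleteness} that none of them is a ranking function,
in any base that is not divisible by $3$.
Section~\ref{sec:rewriting} draws the consequences for string rewriting.
The results are unconditional,
and they say nothing about whether the conjecture is true.


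\section{Preliminaries}
\label{sec:preliminaries}

We write $\N := \{1,2,\ldots\}$ and $\ee(\theta) := \exp(2\pi i\theta)$.
Throughout, $b \geq 2$ is a fixed base with $3 \nmid b$,
and implied constants may depend on $b$.
For a set $E \subseteq \N$ and a real number $R \geq 2$ let
\[
I_R := \{ x \in \N \mid R \leq x < 2R,\ 3 \nmid x \},
\qquad
\delta_R(E) := \frac{|E \cap I_R|}{|I_R|}.
\]
Thus $\limsup_{R \to \infty} \delta_R(E) > 0$ iff
$E \setminus 3\N$ has positive upper density.
Note that $T$ maps integers prime to $3$ to integers prime to $3$.
The main symbols are collected in Appendix~\ref{app:notation}.

\subsection{Parity Words}
\label{ssec:parity}

An integer $x$ \emph{follows} the word $p = p_0 \ldots p_{N-1} \in \{0,1\}^N$
iff $T^t(x) \equiv p_t \pmod 2$ for all $t < N$.
In congruences, negative powers denote modular inverses.

\begin{theorem}[Parity Words~\cite{Terras76,Everett77}]\label{thm:parity}
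The integers that follow $p \in \{0,1\}^N$ form one residue class
$\rho(p)$ modulo $2^N$.
If $p$ has $a$ ones, at the positions $t_1 < \ldots < t_a$,
then on this class
\begin{equation}\label{eq:affine}
T^N(x) = \frac{3^a}{2^N}\, x + \omega(p),
\qquad\text{where}\quad
\omega(p) := \sum_{i=1}^a 3^{a-i}\, 2^{t_i-N}.
\end{equation}
\end{theorem}

In particular, $\rho$ is a bijection from $\{0,1\}^N$ to $\Z/2^N\Z$,
and $T^N$ maps the class $\rho(p)$ bijectively onto
the class of $\omega(p)$ modulo $3^a$.
Equation~\eqref{eq:affine} also gives
$\rho(p) \equiv -\sum_i 2^{t_i} 3^{-i} \pmod{2^N}$.
Hence if $p = p'p''$ and the prefix $p'$ has $a'$ ones, then
\begin{equation}\label{eq:concat}
\rho(p'p'') \equiv z + 2^{|p'|}\, 3^{-a'} \rho(p'') \pmod{2^N},
\end{equation}
where $z$ depends only on $p'$ and $N$.

\subsection{Rectangles}
\label{ssec:rectangles}

For $K \in \N$, a \emph{$K$-rectangle} is a set
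$\{ Km + w \mid m \in A,\ w \in B \}$
with $A \subseteq \N$ and $B \subseteq \{0, \ldots, K-1\}$.
When $K$ is a power of $b$, it imposes separate conditions
on the high digits and on the low digits.

For $f: \Z/q\Z \to \R$ and $\theta \in \frac1q\Z/\Z$ let
$\hat f(\theta) := \frac1q \sum_z f(z)\, \ee(-\theta z)$.
Parseval's identity reads
$\|f\|^2 := \frac1q \sum_z f(z)^2 = \sum_\theta |\hat f(\theta)|^2$.
Let $F, f, \chi$ be real functions on $\Z/q\Z$ and let $K$ be prime to $q$.
Expanding $\chi$ into characters and applying Cauchy--Schwarz yields
\begin{equation}\label{eq:mixing}
\Big| \frac{1}{q^2} \sum_{z',z} F(z')\, f(z)\, \chi(Kz' + z) \Big|
\leq \|F\| \Big( \sum_\theta |\hat\chi(\theta)|^2\, |\hat f(\theta)|^2 \Big)^{1/2}.
\end{equation}

\begin{lemma}[Mixing]\label{lem:mixing}
Let $K \geq q$ be coprime integers and let $H$ be a $K$-rectangle.
There is a function $f: \Z/q\Z \to [0,1]$ such that for every $R \geq qK$
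and every $\chi: \Z/q\Z \to \R$ with $\frac1q\sum_z |\chi(z)| \leq 2$,
\[
\Big| \frac1R \sum_{x \in H \cap [R,2R)} \chi(x) \Big|
\leq \Big( \sum_\theta |\hat\chi(\theta)|^2\, |\hat f(\theta)|^2 \Big)^{1/2}
+ O\Big( \frac qK + \frac{qK}{R} \Big).
\]
\end{lemma}
\begin{proof}
Let $H$ be given by $A$ and $B$.
Let $K_0$ be the largest multiple of $q$ not exceeding $K$,
and let $f(z)$ be the fraction of the $w \in [0,K_0)$ with $w \equiv z$
that lie in $B$.
Let $M$ be a longest interval of integers $m$ with
$[Km, Km+K) \subseteq [R,2R)$ such that $q$ divides $|M|$.
We drop all $x = Km + w$ with $m \notin M$ or $w \geq K_0$ from the sum.
There are $O(q)$ dropped values of $m$,
and each contributes at most $4K$ to $\sum |\chi(x)|$.
There are fewer than $q$ dropped values of $w$,
and each contributes at most $2|M| \leq 2R/K$ over $m \in M$.
This gives the error term.
If $M$ is not empty, let $F(z')$ be the fraction of the $m \in M$
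with $m \equiv z'$ that lie in $A$.
What remains is $|M| K_0/R \leq 1$ times the left-hand side
of~\eqref{eq:mixing}, and $\|F\| \leq 1$.
\qed
\end{proof}

\subsection{Definable Sets}
\label{ssec:definable}

Fix an o-minimal expansion of the real field,
and call a set or function \emph{definable} iff it is definable there.
The main examples are the real field itself,
whose definable sets are the semialgebraic sets,
and the real field with exponentiation~\cite{Wilkie96}.
We need only one consequence of o-minimality.
It is a special case of the regularity lemma of Chernikov and Starchenko
for distal structures, which include the o-minimal ones.

\begin{theorem}[Regularity~\cite{CS18}]\label{thm:regularity}
For every definable $S \subseteq \R^d \times \R^d$
there is a constant $C_0$ with the following property.
Let $0 < \varepsilon \leq 1/2$ and let $\mu_1, \mu_2$ be
finitely supported probability measures on $\R^d$.
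Then there are two partitions $(A_i)$ and $(B_j)$ of $\R^d$,
each with at most $\varepsilon^{-C_0}$ parts, such that
the products $A_i \times B_j$ that meet both $S$ and its complement
have total $\mu_1 \otimes \mu_2$-measure at most $\varepsilon$.
\end{theorem}


\section{Tame Functions}
\label{sec:tame}

\begin{definition}[Tame]\label{def:tame}
A family $\mathcal{E}$ of subsets of $\N$ is \emph{tame} (in base $b$) iff
there are $d \in \N$ and a definable set $S \subseteq \R^d \times \R^d$
such that the following holds.
For every $E \in \mathcal{E}$ and every power $K$ of $b$ there are maps
$\alpha: \N \to \R^d$ and $\beta: \{0, \ldots, K-1\} \to \R^d$ with
\[
Km + w \in E
\;\Longleftrightarrow\;
(\alpha(m), \beta(w)) \in S
\qquad\text{for all $m \in \N$ and $0 \leq w < K$.}
\]
A function $g$ from $\N$ to a totally ordered set $W$ is \emph{tame} iff
its sublevel sets $\{ x \mid g(x) \leq \tau \}$, $\tau \in W$,
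form a tame family.
\end{definition}

Our examples come from three semirings:
the field $(\R, +, \cdot)$,
the arctic semiring $(\R \cup \{-\infty\}, \max, +)$, and
the tropical semiring $(\R \cup \{\infty\}, \min, +)$.
We say that $v: \N \to \R$ has \emph{finite rank} iff
there are a dimension and one of these semirings such that,
for every power $K$ of $b$,
the value $v(Km+w)$ is the scalar product of
a vector that depends only on $K$ and $m$ with
a vector that depends only on $K$ and $w$.

\begin{example}[Weighted Automata]\label{ex:automata}
A weighted automaton multiplies a row vector,
one matrix for each digit of $x$, and a column vector.
Splitting this product at the cut shows that the result has finite rank.
The entries may have either sign,
and the matrices may even vary with the position of the digit.
This includes all real $b$-regular sequences~\cite{AS92},
such as $x$ itself, the number of occurrences of a digit pattern,
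and the indicator function of a regular language.
\qed
\end{example}

\begin{proposition}[Combinations]\label{prop:combinations}
Let $v_1, \ldots, v_r$ have finite rank, let $v := (v_1, \ldots, v_r)$,
and let $\Phi_1, \ldots, \Phi_s: \R^r \to [0,\infty)$ be definable.
Then
\[
g(x) := \big( \lfloor \Phi_1(v(x)) \rfloor, \ldots, \lfloor \Phi_s(v(x)) \rfloor \big)
\]
is tame with respect to the lexicographic order on $(\N \cup \{0\})^s$.
\end{proposition}
\begin{proof}
Let $\alpha(m)$ list the $r$ vectors that depend on $m$,
followed by the threshold $\tau = (\tau_1, \ldots, \tau_s)$.
Let $\beta(w)$ list the $r$ vectors that depend on $w$.
Infinite entries are recorded by additional coordinates with values in $\{0,1\}$.
Each $v_i(Km+w)$ is a fixed semialgebraic function of $(\alpha(m), \beta(w))$.
The condition $g \leq \tau$ is a fixed Boolean combination of the inequalities
$\Phi_i(v) < \tau_i$ and $\Phi_i(v) < \tau_i + 1$.
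\qed
\end{proof}

Tameness enters our proof only through the next lemma:
a random integer that looks uniform to all rectangles at one cut
also looks uniform to tame sets.

\begin{lemma}[From Rectangles to Tame Sets]\label{lem:transfer}
For every tame family $\mathcal{E}$ there are $C, c > 0$ such that
the following holds.
Let $K$ be a power of $b$, let $Z$ be a random positive integer,
and let $R \geq 8K$ be a random real number with finitely many values.
If $|\Pr[Z \in H] - \Ex\, \delta_R(H)| \leq \Delta$
for some $\Delta > 0$ and all $K$-rectangles $H$, then
\[
|\Pr[Z \in E] - \Ex\, \delta_R(E)| \leq C\Delta^c
\qquad\text{for all $E \in \mathcal{E}$.}
\]
\end{lemma}
\begin{proof}
Let $\mu := \Ex\, \delta_R(\cdot)$ and identify $Km+w$ with the pair $(m,w)$.
Let $\mu_1$ be obtained by drawing $R$ and then drawing uniformly
one of the $m$ for which $[Km, Km+K)$ meets $[R,2R)$.
Let $\mu_2$ be uniform on $\{0, \ldots, K-1\}$.
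Since $R \geq 8K$, we have $\mu \leq 4\, \mu_1 \otimes \mu_2$.

Put $\varepsilon := \Delta^{1/(2C_0+1)}$.
We may assume $\varepsilon \leq 1/2$, as otherwise the claim is trivial.
Apply Theorem~\ref{thm:regularity} to the images of $\mu_1$ and $\mu_2$
under $\alpha$ and $\beta$, and pull the partitions back.
We get at most $\varepsilon^{-2C_0}$ disjoint $K$-rectangles inside $E$
that cover $E$ up to $\mu$-measure $4\varepsilon$.
Hence
\[
\Pr[Z \in E]
\geq \mu(E) - 4\varepsilon - \varepsilon^{-2C_0}\Delta
= \mu(E) - 5\varepsilon.
\]
The same argument applies to the complement of $E$.
\qed
\end{proof}


\section{Incompleteness}
\label{sec:incompleteness}

Our main result says that a tame function that never increases along orbits
is constant on many long orbit segments.

\begin{theorem}[Incompleteness]\label{thm:main}
Let $W$ be well-ordered and let $g: \N \to W$ be tame
in a base that is not divisible by $3$.
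Suppose that $g(T(x)) \leq g(x)$ for all $x \geq 2$.
Then there is a set $G \subseteq \N$ of positive upper density such that,
for every $k \in \N$,
\[
g(T^k(x)) = g(x)
\qquad\text{for all $x \in G$ outside a set of density zero.}
\]
In particular, the Collatz map has no tame ranking function.
\end{theorem}

We first reduce the theorem to a statement about densities.
That statement is proved in Section~\ref{ssec:growth},
apart from two Fourier estimates that follow in Section~\ref{ssec:fourier}.

\subsection{Persistence of Density}
\label{ssec:persistence}

Call $E \subseteq \N$ \emph{invariant} iff
$T(x) \in E$ for all $x \in E$ with $x \geq 2$.

\begin{theorem}[Persistence]\label{thm:persistence}
For every tame family $\mathcal{E}$ of invariant sets
there are $C, c, R_0 > 0$ such that
for all $E \in \mathcal{E}$ and $R \geq R_0$,
\[
\limsup_{R' \to \infty} \delta_{R'}(E) \geq \delta_R(E) - C (\log R)^{-c}.
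\]
\end{theorem}

\begin{proof}[of Theorem~\ref{thm:main}]
The sets $E_\tau := \{ x \mid g(x) \leq \tau \}$
form a tame family of invariant sets.
Call a set $A$ \emph{large} iff $\limsup_R \delta_R(A) > 0$.
We claim that for every large set $A$ there is a $\tau \in g(A)$
such that $E_\tau$ is large.
Choose $R \geq R_0$ with $\delta_R(A) > C(\log R)^{-c}$,
and let $\tau$ be the maximum of $g$ on the finite set $A \cap I_R$.
Then $\delta_R(E_\tau) \geq \delta_R(A)$,
and Theorem~\ref{thm:persistence} proves the claim.

By the claim for $A = \N$, some $E_\tau$ is large.
Let $\tau$ be the least such value.
By the claim again, $A := \{ x \mid g(x) < \tau \}$ is not large.
So $A \setminus 3\N$ has density zero, and
$G := \{ x \mid g(x) = \tau,\ 3 \nmid x \}$ has positive upper density.

Fix $k$.
If $x \in G$ and $x \geq 2^k$, then $g(T^k(x)) \leq \tau$,
with equality unless $T^k(x) \in A \setminus 3\N$.
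The map $T^k$ is at most $2^k$-to-one and satisfies $T^k(x) \leq 2^k x$,
so the preimage of a set of density zero has density zero.
\qed
\end{proof}

\subsection{Hidden Growth}
\label{ssec:growth}

To control the end point of an orbit segment modulo powers of $3$
we use the following words.

\begin{lemma}[Prescribed Residue]\label{lem:residue}
For every $\kappa \in \N$ and every unit $v$ modulo $3^\kappa$
there is a word $Q_{\kappa,v}$ of length $6\kappa$ with exactly $\kappa$ ones
such that $\omega(Q_{\kappa,v}) \equiv v \pmod{3^\kappa}$.
\end{lemma}
\begin{proof}
If $x \in \N$ is prime to $3$, then $2^i x \equiv 4 \pmod 9$
for some $1 \leq i \leq 6$.
The integer $x' := (2^i x - 1)/3$ is again prime to $3$,
it follows the word $10^{i-1}$, and $T^i(x') = x$.
Start with $x \equiv v \pmod{3^\kappa}$ and go back $\kappa$ times in this way.
Then double the number until the segment that leads to $x$ has $6\kappa$ steps.
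By Theorem~\ref{thm:parity}, its parity word has the required properties.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:persistence}]
Let $2^\nu$ be the largest power of $2$ that divides $b$.
For large $R$ we can choose a multiple $\ell$ of $2000 \max\{\nu,1\}$ with
\[
b^{10\ell} \leq R < b^{11\ell}.
\]
Put $n := 0.791\ell$, and define the integer $J$ by
$3^J \leq \sqrt\ell < 3^{J+1}$.

\paragraph{Part 1.}
We begin by constructing the random orbit segment.
Draw the following four integers independently and uniformly:
\begin{align*}
&\text{an even } r_1 \in [\ell,\ 1.001\ell), &
&\kappa \in [1,\ \sqrt\ell\,], \\
&\text{an even } r_2 \in [1.789\ell,\ 1.79\ell), &
&s \in [0,\ 2 \cdot 3^{J-1}).
\end{align*}
Given these, independently draw a uniform unit $v$ modulo $3^\kappa$
and bits $p_0, \ldots, p_{r_2-1}$ with
\[
\Pr[p_t = 1] =
\begin{cases}
1/2 & \text{if $t < r_1$,} \\
4/5 & \text{if $r_1 \leq t < r_2$.}
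\end{cases}
\]
Our parity word is
\[
P := p_0 \ldots p_{r_2-1}\; Q_{\kappa,v}\; 0^s.
\]
The biased bits cause the growth.
The fair bits hide it at the start of the segment,
and the last two factors hide it at the end.

Let $N$ be the length of $P$ and let $a$ be its number of ones.
For large $\ell$ we have $N \leq r_2 + 7\sqrt\ell \leq \ell + n$.
Given $P$, let $Y$ be uniform among the elements of $I_R$ that follow $P$, and put
\[
X := T^N(Y),
\qquad
R' := \frac{3^a}{2^N}\, R.
\]
We always have $R' \geq R/2^N \geq b^{8\ell}$.
Given $r_1$ and $r_2$, the expectation of $p_0 + \ldots + p_{r_2-1}$ is
$\frac45 r_2 - \frac{3}{10} r_1 \geq 1.1309\ell$.
By Chebyshev's inequality, $a \geq 1.1307\ell$
with probability $1 - O(1/\ell)$.
In that case $a \log_2 3 \geq 1.792\ell$, because $\log_2 3 > 1.5849$.
As $N \leq 1.791\ell$, we get
\begin{equation}\label{eq:growth}
\Pr[R' \geq 2^{\ell/1000} R] = 1 - O(1/\ell).
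\end{equation}

\paragraph{Part 2.}
Next we show that the starting point looks uniform.
Let $K_1 := b^{4\ell}$ if $b$ is odd and $K_1 := b^{\ell/\nu}$ if $b$ is even.
We claim that for all $K_1$-rectangles $H$,
\begin{equation}\label{eq:start}
|\Pr[Y \in H] - \delta_R(H)| = O(\ell^{-0.005}).
\end{equation}

Extend $P$ by independent fair bits to a word $\bar P$ of length $\ell + n$,
and let $P'$ consist of the last $n$ letters of $\bar P$.
The first $\ell$ letters of $\bar P$ are uniform and independent of $P'$.
Define $\xi: \Z/2^n\Z \to [0,2^n]$ by $\xi(z) := 2^n \Pr[\rho(P') = z]$.
This function has mean $1$, and Lemma~\ref{lem:bias2} below shows that
\begin{equation}\label{eq:bias2}
|\hat\xi(\theta)| = O(\ell^{-0.27})
\qquad\text{uniformly for $\theta \neq 0$.}
\end{equation}
Each residue class modulo $2^N$ contains
$(1 + O(2^{-\ell}))\, |I_R|/2^N$ elements of $I_R$.
Moreover, for every integer $y$,
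\[
\Ex\big[ 2^N \mathbf{1}[y \text{ follows } P] \big]
= 2^{\ell+n} \Pr[y \text{ follows } \bar P]
= \xi(T^\ell(y)).
\]
Therefore
$\Pr[Y = y] = (1 + O(2^{-\ell}))\, \xi(T^\ell(y))/|I_R|$ for $y \in I_R$.
The set $H \setminus 3\N$ is a disjoint union of three $K_1$-rectangles,
one for each residue of the high part modulo $3$.
So it suffices to prove that for all $K_1$-rectangles $H$,
\begin{equation}\label{eq:start-sum}
\frac1R \sum_{y \in H \cap [R,2R)} \big( \xi(T^\ell(y)) - 1 \big)
= O(\ell^{-0.005}).
\end{equation}

Suppose first that $b$ is odd.
The function $y \mapsto \xi(T^\ell(y)) - 1$ has period $2^{\ell+n}$ and mean zero.
Its Fourier coefficient at $\theta = u/2^j$, with $u$ odd and $j \geq 1$, is
$\Ex\, \ee(-\theta\rho(\bar P))$.
This is zero if $j \leq \ell$.
If $j > \ell$, we condition on the first $\ell$ letters
and obtain $O(\ell^{-0.27})$ from \eqref{eq:concat} and~\eqref{eq:bias2}.
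Now Lemma~\ref{lem:mixing} with $q = 2^{\ell+n}$ gives~\eqref{eq:start-sum}.

Suppose now that $b$ is even, so $K_1 = 2^\ell K'$ with $K'$ odd.
Let $H$ be given by the sets $A$ and $B$.
For $0 \leq w < K_1$, let $a_w$ and $\omega_w$ be
the number of ones and the value of $\omega$
for the word of length $\ell$ that $w$ follows.
By~\eqref{eq:affine},
\begin{equation}\label{eq:split}
T^\ell(K_1 m + w) = 3^{a_w} K' m + T^\ell(w),
\qquad
T^\ell(w) = \frac{3^{a_w}}{2^\ell}\, w + \omega_w.
\end{equation}
After dropping $O(2^n K_1)$ terms from~\eqref{eq:start-sum},
at a cost of $O(2^{-\ell})$,
we may assume that $y = K_1 m + w$ ranges over all $m \in A \cap M$ and $w \in B$,
where $M$ is an interval, $2^n$ divides $|M|$, and $|M| K_1 \leq R$.

Call $w$ \emph{typical} iff $|a_w - \ell/2| \leq \ell^{0.51}$
and $\omega_w \leq \ell^{0.01}$.
For a uniform $w \in [0,K_1)$,
the first $\ell$ parities are independent fair bits.
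A one at position $t$ contributes to $\omega_w$
half the product of the multipliers, $1/2$ or $3/2$, of all later steps.
Since the square root is subadditive,
\[
\Ex \sqrt{\omega_w}
\leq \sum_{i \geq 0} \bigg( \frac{\sqrt{1/2} + \sqrt{3/2}}{2} \bigg)^{i}
= O(1).
\]
By the inequalities of Markov and Chebyshev,
the fraction of $w$ that are not typical is $O(\ell^{-0.005})$.
For each fixed $w$, the average of $|\xi(T^\ell(K_1 m + w)) - 1|$
over $m \in M$ is at most $2$, by~\eqref{eq:split}.
So we may drop all $w$ that are not typical.

For each integer $h$ with $|h - \ell/2| \leq \ell^{0.51}$ define
\[
f_h(z) := \frac{2^n}{K_1}\,
\big| \{ w \in B \mid w \text{ typical},\ a_w = h,\
T^\ell(w) \equiv z \ (\mathrm{mod}\ 2^n) \} \big|.
\]
Since $\frac12 \log_2 3 > 0.792$,
we have $2^n \leq 3^h \leq 2^\ell$ for large $\ell$.
The values $T^\ell(w)$ that occur here lie in $[0,\ 3^h K' + \ell^{0.01}]$,
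and this interval contains $O(3^h K'/2^n)$ integers congruent to $z$.
By~\eqref{eq:split}, each of them arises from
$O(\ell^{0.01}\, 2^\ell/3^h)$ of the $w$ that are counted.
Thus $f_h = O(\ell^{0.01})$ everywhere.
The means of the functions $f_h$ add up to at most $1$,
so $\sum_h \|f_h\|^2 = O(\ell^{0.01})$.
There are $O(\ell^{0.51})$ values of $h$,
hence $\sum_h \|f_h\| = O(\ell^{0.26})$ by Cauchy--Schwarz.

Let $F(z')$ be the fraction of the $m \in M$ with $m \equiv z' \pmod{2^n}$
that lie in $A$.
By \eqref{eq:mixing} and~\eqref{eq:bias2},
the absolute value of what remains of~\eqref{eq:start-sum} is at most
\[
\sum_h \Big| \frac{1}{2^{2n}} \sum_{z',z}
F(z')\, f_h(z) \big( \xi(3^h K' z' + z) - 1 \big) \Big|
= O(\ell^{-0.27}) \sum_h \|f_h\|
= O(\ell^{-0.01}).
\]
This proves~\eqref{eq:start}.

\paragraph{Part 3.}
We turn to the end point.
Let $K_2 := b^{4\ell}$.
We claim that for all $K_2$-rectangles $H$,
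\begin{equation}\label{eq:end}
|\Pr[X \in H] - \Ex\, \delta_{R'}(H)| = O(\ell^{-0.02}).
\end{equation}

Fix $P$ for a moment.
The class of $\omega(P)$ modulo $3^a$ splits into three classes modulo $3^{a+1}$.
One of them is the image under $T^N$ of the multiples of $3$ that follow $P$.
The integer $X$ is uniform on the part of the other two classes
that lies in $[R' + \omega(P),\ 2R' + \omega(P))$.
Since $0 \leq \omega(P) < 3^a$,
replacing this interval by $[R',2R')$ changes only $O(1)$ elements
out of more than $2^{\ell}$.
Let $X^*$ be one of these two classes, chosen by a fair coin.

Group the bits $p_0, \ldots, p_{r_2-1}$ into the pairs $p_{2i}\, p_{2i+1}$.
Let $\mathcal{F}$ be the $\sigma$-algebra generated by
$r_1, r_2, \kappa, s$ and the sums $p_{2i} + p_{2i+1}$ of all pairs.
It determines $N$, $a$ and $R'$.
Put $q := 3^{\ell+n+1}$, so that $3^{a+1}$ divides $q$ and $q \leq 2^{3\ell}$.
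Define a random function on $\Z/q\Z$ by
\[
\chi(x) := 3^{a+1} \Pr[x \in X^* \mid \mathcal{F}]
- \tfrac32\, \mathbf{1}[3 \nmid x].
\]
It is the difference of two nonnegative functions of mean $1$.
By the description of $X$ above,
\[
\Pr[X \in H \mid \mathcal{F}] - \delta_{R'}(H)
= \frac{1}{R'} \sum_{x \in H \cap [R',2R')} \chi(x) + O(2^{-\ell}).
\]
Lemma~\ref{lem:bias3} below shows that
$\Ex\, |\hat\chi(\theta)|^2 = O(\ell^{-0.04})$ uniformly in $\theta$.
Since $3 \nmid b$, we can apply Lemma~\ref{lem:mixing};
its error term is $O(2^{-\ell})$.
The function $f$ that it provides depends on $H$, $K_2$ and $q$ alone,
so it is not random.
By Jensen's inequality, the left-hand side of~\eqref{eq:end} is at most
\[
\Big( \sum_\theta |\hat f(\theta)|^2\; \Ex\, |\hat\chi(\theta)|^2 \Big)^{1/2}
+ O(2^{-\ell})
= O(\ell^{-0.02}).
\]

\paragraph{Part 4.}
Finally, let $E \in \mathcal{E}$.
All values on the segment from $Y$ to $X$ are at least $R/2^N \geq 2$,
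so $Y \in E$ implies $X \in E$.
We apply Lemma~\ref{lem:transfer} to \eqref{eq:start} and to~\eqref{eq:end}.
With $0 < c \leq 1$ and implied constants that depend only on
$\mathcal{E}$ and $b$, this gives
\[
\Ex\, \delta_{R'}(E)
\geq \Pr[X \in E] - O(\ell^{-c})
\geq \Pr[Y \in E] - O(\ell^{-c})
\geq \delta_R(E) - O(\ell^{-c}).
\]
Let $\gamma := 1/(11000 \log_2 b)$, so that $2^{\ell/1000} \geq R^\gamma$.
By~\eqref{eq:growth}, some value $R_1$ of the random variable $R'$ satisfies
\[
R_1 \geq R^{1+\gamma}
\qquad\text{and}\qquad
\delta_{R_1}(E) \geq \delta_R(E) - O((\log R)^{-c}).
\]
Repeating this step produces $R_1, R_2, \ldots$ with
$\log R_i \geq (1+\gamma)^i \log R$.
The losses are bounded by a geometric series with ratio $(1+\gamma)^{-c}$.
Hence $\delta_{R_i}(E) \geq \delta_R(E) - O((\log R)^{-c})$ uniformly in $i$.
\qed
\end{proof}

\subsection{Two Fourier Estimates}
\label{ssec:fourier}

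We keep the notation of the previous proof.
Both estimates bound a Fourier coefficient by
that of a short piece of the word, taken at a random frequency,
and then apply Parseval's identity to the short piece.

\begin{lemma}[Frequencies $u/2^j$]\label{lem:bias2}
Uniformly for odd $u$ and $1 \leq j \leq n$ we have
$|\Ex\, \ee(u\rho(P')/2^j)| = O(\ell^{-0.27})$.
\end{lemma}
\begin{proof}
Only the first $j$ letters of $P'$ matter.
Let $D$ be the least integer with $2^{D-2} > \ell$.
We condition on $r_1, r_2, \kappa, s, v$ and distinguish three cases.

First, let $\ell + j \leq r_1$ or $\ell + j > N$.
Then the $j$-th letter of $P'$ is a fair bit independent of the earlier ones.
Flipping it changes $\rho(P')$ by $2^{j-1}$ modulo $2^j$,
so the conditional expectation is zero.

Second, let $r_1 < \ell + j < r_1 + D$ or $r_2 < \ell + j \leq N$.
Each of $r_1$ and $r_2$ is uniform on $\ell/2000$ values,
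and $N \leq r_2 + 7\sqrt\ell$.
So this case has probability $O(\ell^{-1/2})$.

In the third case, $r_1 + D \leq \ell + j \leq r_2$.
The first $j$ letters of $P'$ then form a word $p'p''$,
where $p''$ consists of $D$ independent bits of mean $4/5$
and is independent of $p'$.
Let $V$ be the number of ones in $p'$.
By~\eqref{eq:concat}, the expectation given $p'$
has absolute value $|\psi(u3^{-V})|$, where
\[
\psi(z) := \Ex\, \ee\big( z\rho(p'')/2^D \big),
\qquad z \in \Z/2^D\Z.
\]
Two independent copies of $p''$ agree with probability $(17/25)^D$,
and $\rho$ is a bijection.
By Parseval's identity,
\begin{equation}\label{eq:parseval2}
\sum_z |\psi(z)|^2 = 2^D (17/25)^D.
\end{equation}

We show that $V$ is spread out.
Let $L := j - D$, which is nonnegative if the third case occurs.
Let $V_i$ be a sum of $L$ independent bits,
of which $i$ are fair and the rest have mean $4/5$.
For $i < L$, let $U_i$ be the same sum with one biased bit left out.
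For every integer $h$,
\[
\Pr[V_i > h] - \Pr[V_{i+1} > h] = \tfrac{3}{10} \Pr[U_i = h].
\]
Summing over $i$ gives $\sum_{i < L} \Pr[U_i = h] \leq 10/3$.
Since $\Pr[V_i = h] = \frac15 \Pr[U_i = h] + \frac45 \Pr[U_i = h-1]$ for $i < L$,
we get $\sum_{i \leq L} \Pr[V_i = h] \leq 13/3$.
In the third case $V$ is conditionally distributed as $V_{r_1-\ell}$.
So for each $h$, the probability that this case occurs with $V = h$
is $O(1/\ell)$.

The order of $3$ modulo $2^D$ is $2^{D-2} > \ell > L$,
so the residues $u3^{-h}$ for $0 \leq h \leq L$ are distinct.
By Cauchy--Schwarz and~\eqref{eq:parseval2},
the third case contributes at most
\[
\Big( O(1/\ell) \cdot 2^D (17/25)^D \Big)^{1/2} = O(\ell^{-0.27}),
\]
because $2^D = \Theta(\ell)$ and $\log_2 (25/17) > 0.55$.
\qed
\end{proof}

\begin{lemma}[Frequencies $u/3^j$]\label{lem:bias3}
Uniformly for $\theta \in \frac1q\Z/\Z$ we have
$\Ex\, |\hat\chi(\theta)|^2 = O(\ell^{-0.04})$.
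\end{lemma}
\begin{proof}
Number the ones of $P$ from the right, starting with $1$.
If the one with number $i$ stands at position $t$,
then it contributes $3^{i-1} 2^{t-N}$ to $\omega(P)$.
In particular,
$X^* \equiv \omega(P) \equiv 2^{-s} v \pmod{3^\kappa}$.
Given $\mathcal{F}$, this is a uniform unit modulo $3^\kappa$.
As $\kappa \geq 1$, it follows that $\hat\chi$ vanishes
at $0$, $1/3$ and $2/3$.

Now fix $\theta = u/3^j$ with $3 \nmid u$ and $j \geq 2$.
If $j > a+1$, then $\hat\chi(\theta) = 0$ because $\chi$ has period $3^{a+1}$.
Otherwise
\[
\hat\chi(\theta) = \Ex[\ee(-\theta X^*) \mid \mathcal{F}].
\]
This is zero if $j \leq \kappa$,
since the primitive $3^j$-th roots of unity sum to zero.
The event that $\kappa < j < \kappa + J$ or $j = a+1$
has probability $O(J/\sqrt\ell)$,
because $\kappa$ is uniform and independent of $a - \kappa$.
It remains to treat the event $\kappa + J \leq j \leq a$,
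which does not depend on $s$.

On this event, the ones with numbers in $(j-J, j]$ exist
and lie among $p_0, \ldots, p_{r_2-1}$.
Call a pair \emph{mixed} iff it is $10$ or $01$.
Let $\mathcal{I}$ be the set of those $i \in (j-J, j]$
for which the one with number $i$ lies in a mixed pair,
and let $t(i)$ be the first position of that pair.
These data are determined by $\mathcal{F}$ and do not depend on $s$.
Since $r_1$ is even, the two bits of each pair have the same mean.
Hence, given $\mathcal{F}$, the orientations of the mixed pairs
are fair coins, independent of each other and of $v$.
Each of them affects a single summand of $\omega(P)$,
so the conditional expectation factors.
Keeping only the factors that belong to $\mathcal{I}$ gives
\[
|\hat\chi(\theta)| \leq |\varphi(u2^{-N})|,
\qquad
\varphi(z) := \frac{1}{2^{|\mathcal{I}|}} \sum_{\mathcal{J} \subseteq \mathcal{I}}
\ee\Big( \frac{z}{3^J} \sum_{i \in \mathcal{J}} 3^{\,i-1-j+J}\, 2^{t(i)} \Big)
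\]
for $z \in \Z/3^J\Z$.
The exponents $i-1-j+J$ are distinct elements of $[0,J)$.
Therefore the $2^{|\mathcal{I}|}$ inner sums are distinct modulo $3^J$,
and Parseval's identity gives
$\sum_z |\varphi(z)|^2 = 3^J\, 2^{-|\mathcal{I}|}$.
Recall that $N = r_2 + 6\kappa + s$ and that
$2$ is a primitive root modulo $3^J$.
As $s$ runs through its $2 \cdot 3^{J-1}$ values,
$u2^{-N}$ visits each unit modulo $3^J$ once.
So the average of $|\hat\chi(\theta)|^2$ over $s$
is at most $\frac32 \cdot 2^{-|\mathcal{I}|}$.

To see that $\mathcal{I}$ is usually large,
fix $r_1, r_2, \kappa$ and reveal the pairs from right to left.
Call a pair \emph{active} iff it contains a one
and its rightmost one has a number in $(j-J, j]$.
Then $|\mathcal{I}|$ is the number of active pairs that are mixed.
Given the pairs to its right and given that it is not $00$,
a pair is mixed with probability $2/3$ or $1/3$.
Thus the product that gains a factor $\frac65$ at each active pair,
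and a further factor $\frac12$ if that pair is mixed,
has expectation at most $1$.
On our event there are at least $\lfloor J/2 \rfloor$ active pairs.
Consequently
\[
\Ex\big[ 2^{-|\mathcal{I}|}\, \mathbf{1}[\kappa + J \leq j \leq a] \big]
\leq (5/6)^{\lfloor J/2 \rfloor}
= O(\ell^{-0.04}),
\]
because $3^J = \Theta(\sqrt\ell)$ and $\frac14 \log_3 (6/5) > 0.04$.
\qed
\end{proof}


\section{String Rewriting}
\label{sec:rewriting}

The system $\mathcal{T}$ of Yolcu, Aaronson and Heule
consists of the following rules.
\[
\begin{array}{l@{\qquad\quad}l@{\qquad}l@{\qquad\quad}l}
\mathtt{f}\rend \to \rend
  & \mathtt{f0} \to \mathtt{0f} & \mathtt{t0} \to \mathtt{1t}
  & \lend\mathtt{0} \to \lend\mathtt{t} \\
\mathtt{t}\rend \to \mathtt{2}\rend
  & \mathtt{f1} \to \mathtt{0t} & \mathtt{t1} \to \mathtt{2f}
  & \lend\mathtt{1} \to \lend\mathtt{ff} \\
  & \mathtt{f2} \to \mathtt{1f} & \mathtt{t2} \to \mathtt{2t}
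  & \lend\mathtt{2} \to \lend\mathtt{ft}
\end{array}
\]
It terminates iff the Collatz conjecture holds~\cite{YAH23}.
A \emph{configuration} is a string $\lend u \rend$ with
$u \in \{\mathtt{f}, \mathtt{t}, \mathtt{0}, \mathtt{1}, \mathtt{2}\}^*$.
Its value is computed from left to right, starting with $1$:
the letters $\mathtt{f}, \mathtt{t}$ append the binary digits $0, 1$,
and the letters $\mathtt{0}, \mathtt{1}, \mathtt{2}$ append ternary digits.
The two rules on the left apply $T$ to the value, and all others preserve it.

Let $\langle x \rangle$ be the configuration of value $x$
that has no ternary digits.
For $x \geq 2$ it rewrites to $\langle T(x) \rangle$.
If $x$ is even, this takes one step.
If $x$ is odd, a ternary digit is created at the right end,
travels through the string, and is absorbed at the left end.

Termination proofs for such systems usually proceed in stages.
Each stage finds a function $\Gamma$ from strings to a well-order
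that does not increase under any rule.
It \emph{removes} those rules under which $\Gamma$ always decreases strictly.
The next theorem shows that a tame function cannot complete even the first stage.

\begin{theorem}[No Rule Removal]\label{thm:rewriting}
Let $\Gamma$ map configurations to a well-ordered set
and suppose that it does not increase under any rewrite step of $\mathcal{T}$.
If $g(x) := \Gamma(\langle x \rangle)$ is tame in base $2$,
then there is a derivation that uses all eleven rules
and along which $\Gamma$ is constant.
\end{theorem}
\begin{proof}
We determine when the derivation from $\langle x \rangle$
to $\langle T(x) \rangle$ uses each rule.
If $x$ is even, it uses $\mathtt{f}\rend \to \rend$.
If $x \equiv 99 \pmod{128}$ and $x > 128$,
then $\langle x \rangle$ ends in $\mathtt{ttffftt}\rend$.
In this case the derivation begins with the rules whose left-hand sides are
\[
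\mathtt{t}\rend,\quad \mathtt{t2},\quad \mathtt{f2},\quad \mathtt{f1},\quad
\mathtt{f0},\quad \mathtt{t0},\quad \mathtt{t1}.
\]
If $x \geq 3$ is odd and $2^L \leq x < 2^{L+1}$,
then the ternary digit that reaches the left end
is followed by $L-1$ binary digits,
so it equals $\lfloor (3x+1)/2^L \rfloor - 3$.
Hence for each of the three rules at the left end there is an interval in $\R/\Z$
such that the rule is used for all large odd $x$ with $\log_2 x$ in that interval.
Modulo $1$, an even step leaves $\log_2 x$ unchanged
and an odd step adds $\log_2 3 + O(1/x)$.
Since $\log_2 3$ is irrational, there is a number $k_0$ such that
any $k_0$ successive odd steps of an orbit use all three rules,
provided that the values involved are large enough.

Thus, for fixed $k$ and large $x$,
the derivation from $\langle x \rangle$ to $\langle T^k(x) \rangle$
uses all rules if the word of length $k$ that $x$ follows contains
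a zero, at least $k_0$ ones,
and the factor of length $7$ that corresponds to $99$ modulo $128$.
By Theorem~\ref{thm:parity}, the density of the $x$
for which this fails tends to zero as $k \to \infty$.
Let $G$ be the set that Theorem~\ref{thm:main} provides for $g$,
and choose $k$ so that this density is less than the upper density of $G$.
Then for some large $x \in G$ the derivation uses all rules and $g(T^k(x)) = g(x)$.
As $\Gamma$ never increases, it is constant along the derivation.
\qed
\end{proof}

A \emph{matrix interpretation}~\cite{HW06,EWZ08,KW09,NM12}
assigns to each letter an affine map over a semiring.
A string is evaluated by composing these maps,
applying the result to a fixed vector,
and taking a fixed linear form, usually the first coordinate.
The side conditions of the method ensure that
the value of a configuration is a nonnegative real number,
that no rule increases it,
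and that each removed rule lowers it by at least some fixed $\varepsilon > 0$.
This description also fits the variants that read strings backwards,
and those that remove rules only at the outermost position.

\begin{corollary}[Matrix Interpretations]\label{cor:matrix}
No matrix interpretation of any dimension
over the natural, rational or real numbers,
or over the arctic or tropical semiring,
removes a rule from $\mathcal{T}$.
\end{corollary}
\begin{proof}
Affine maps become linear after adding one coordinate.
As in Example~\ref{ex:automata},
the value of $\langle x \rangle$ has finite rank in base $2$.
Let $\Gamma$ be the value divided by $\varepsilon$ and rounded down.
By Proposition~\ref{prop:combinations},
it satisfies the hypotheses of Theorem~\ref{thm:rewriting}.
But $\Gamma$ would decrease at every use of a removed rule.
\qed
\end{proof}


\section{Related Work}
\label{sec:related-work}

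The closest earlier result that we know of is due to
Yolcu, Aaronson and Heule~\cite{YAH23}.
They proved that natural matrix interpretations,
even together with dependency pairs,
cannot show termination of Zantema's encoding of the Collatz map~\cite{Zantema05}.
That encoding is unary,
so the argument concerns the powers of a single matrix.
It does not apply to their mixed-base system,
where the matrices of different digits need not commute.

A second line of work limits termination methods through undecidability.
This is known for generalized Collatz maps~\cite{Conway72,KS07} and
for linear constraint loops over the integers~\cite{KOW26,ZZG26}.
Carelli~\cite{Carelli26} relates such loops in one variable
to open problems of Collatz type.
Undecidability implies that every sound effective method fails on some instance,
but it does not tell us whether a method fails on the Collatz map.

Our proof borrows from the probabilistic study of Collatz orbits,
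which goes back to Terras~\cite{Terras76} and Everett~\cite{Everett77}.
The approximation of $T^\ell(w)$ by $3^a w/2^\ell$ is standard there;
see also~\cite{Korec94,Inselmann24}.
Two devices are taken from Tao~\cite{Tao22}:
conditioning on sums of adjacent random variables
so that a Fourier coefficient of the offset factors,
and passing from scale to scale with summable errors.
Tao follows typical orbits downwards and needs superpolynomial Fourier decay.
We follow rare orbits upwards,
and the freedom to choose their distribution lets us work with elementary bounds.

Regularity lemmas for semialgebraic relations were developed
in~\cite{APPRS05,FPS16} before their extension to distal structures~\cite{CS18}.
Inequality~\eqref{eq:mixing} is a form of the expander mixing lemma,
whose use against two-party tests is familiar from~\cite{INW94}.
Ruling out a class of proofs by pseudorandomness
is in the spirit of Razborov and Rudich~\cite{RR97},
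although we need no hardness assumption.


\section{Conclusion}
\label{sec:conclusion}

If the Collatz conjecture is true,
then none of its ranking functions is tame in a base prime to $3$.
Raising the dimension of a matrix interpretation,
allowing real or negative entries,
switching between the ordinary, arctic and tropical semirings,
or combining several such functions arithmetically or lexicographically
does not help.
The obstacle is a family of growing orbit segments
whose end points pass every test of this kind.

Bases divisible by $3$ remain open.
Part~3 of our proof needs the base to be invertible modulo powers of $3$.
We also make no claim about nonlinear polynomial interpretations,
where the degree grows with the length of the string,
since these need not be tame.


\begin{thebibliography}{99}

\bibitem{AS92}
J.-P. Allouche and J.~Shallit.
The ring of $k$-regular sequences.
\emph{Theoret. Comput. Sci.}, 98:163--197, 1992.

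\bibitem{APPRS05}
N.~Alon, J.~Pach, R.~Pinchasi, R.~Radoi\v{c}i\'c, and M.~Sharir.
Crossing patterns of semi-algebraic sets.
\emph{J. Combin. Theory Ser. A}, 111:310--326, 2005.

\bibitem{Carelli26}
M.~Carelli.
Loop termination and generalized Collatz sequences.
arXiv:2605.15094.

\bibitem{CS18}
A.~Chernikov and S.~Starchenko.
Regularity lemma for distal structures.
\emph{J. Eur. Math. Soc.}, 20:2437--2466, 2018.

\bibitem{Conway72}
J.~H. Conway.
Unpredictable iterations.
In \emph{Proc. Number Theory Conference, Boulder}, pages 49--52, 1972.

\bibitem{EWZ08}
J.~Endrullis, J.~Waldmann, and H.~Zantema.
Matrix interpretations for proving termination of term rewriting.
\emph{J. Automat. Reason.}, 40:195--220, 2008.

\bibitem{Everett77}
C.~J. Everett.
Iteration of the number-theoretic function $f(2n)=n$, $f(2n+1)=3n+2$.
\emph{Adv. Math.}, 25:42--45, 1977.

\bibitem{FPS16}
J.~Fox, J.~Pach, and A.~Suk.
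A polynomial regularity lemma for semialgebraic hypergraphs
and its applications in geometry and property testing.
\emph{SIAM J. Comput.}, 45:2199--2223, 2016.

\bibitem{HW06}
D.~Hofbauer and J.~Waldmann.
Termination of string rewriting with matrix interpretations.
In \emph{RTA}, 2006.

\bibitem{INW94}
R.~Impagliazzo, N.~Nisan, and A.~Wigderson.
Pseudorandomness for network algorithms.
In \emph{STOC}, 1994.

\bibitem{Inselmann24}
M.~Inselmann.
An approximation of the Collatz map and a lower bound
for the average total stopping time.
Preprint, 2024.

\bibitem{KOW26}
T.~Karimov, J.~Ouaknine, and J.~Worrell.
Termination is undecidable for linear constraint loops over the integers.
arXiv:2612.41275.

\bibitem{KW09}
A.~Koprowski and J.~Waldmann.
Max/plus tree automata for termination of term rewriting.
\emph{Acta Cybernet.}, 19:357--392, 2009.

\bibitem{Korec94}
I.~Korec.
A density estimate for the $3x+1$ problem.
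\emph{Math. Slovaca}, 44:85--89, 1994.

\bibitem{KS07}
S.~A. Kurtz and J.~Simon.
The undecidability of the generalized Collatz problem.
In \emph{TAMC}, 2007.

\bibitem{NM12}
F.~Neurauter and A.~Middeldorp.
On the domain and dimension hierarchy of matrix interpretations.
In \emph{LPAR}, 2012.

\bibitem{RR97}
A.~A. Razborov and S.~Rudich.
Natural proofs.
\emph{J. Comput. System Sci.}, 55:24--35, 1997.

\bibitem{Tao22}
T.~Tao.
Almost all orbits of the Collatz map attain almost bounded values.
\emph{Forum Math. Pi}, 10:e12, 2022.

\bibitem{Terras76}
R.~Terras.
A stopping time problem on the positive integers.
\emph{Acta Arith.}, 30:241--252, 1976.

\bibitem{Wilkie96}
A.~J. Wilkie.
Model completeness results for expansions of the ordered field of real numbers
by restricted Pfaffian functions and the exponential function.
\emph{J. Amer. Math. Soc.}, 9:1051--1094, 1996.

\bibitem{YAH23}
E.~Yolcu, S.~Aaronson, and M.~J.~H. Heule.
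An automated approach to the Collatz conjecture.
\emph{J. Automat. Reason.}, 67, article 15, 2023.

\bibitem{Zantema05}
H.~Zantema.
Termination of string rewriting proved automatically.
\emph{J. Automat. Reason.}, 34:105--139, 2005.

\bibitem{ZZG26}
Y.~Zhao, T.~Zhao, and T.~Gan.
On the termination of linear constraint loops.
arXiv:2612.20477.

\end{thebib} %
```

Replace the last line above, `\end{thebib} %`, with the following to complete the file.

```latex
\end{thebibliography}


\appendix

\section{List of Notation}
\label{app:notation}

\begin{tabular}{ll}
$T$ & the Collatz map \\
$b$ & the base, not divisible by $3$ \\
$I_R$ & the integers in $[R,2R)$ that are prime to $3$ \\
$\delta_R(E)$ & the fraction of $I_R$ that lies in $E$ \\
$\rho(p)$ & the residue class of the integers that follow the word $p$ \\
$\omega(p)$ & the additive offset of the word $p$, see~\eqref{eq:affine} \\
$K, K_1, K_2$ & powers of $b$ at which digit strings are cut \\
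$H$ & a rectangle \\
$\ell, n$ & lengths proportional to $\log R$, with $n = 0.791\ell$ \\
$P, N, a$ & the random parity word, its length, and its number of ones \\
$Y, X$ & the start and the end of the random orbit segment \\
$R'$ & the scale $3^a R/2^N$ of the end point \\
$\xi$ & the density of $\rho(P')$ modulo $2^n$ \\
$\chi$ & the deviation of the end point from uniform, modulo a power of $3$ \\
$\mathcal{T}$ & the mixed-base rewriting system \\
$\langle x \rangle$ & the binary configuration of value $x$
\end{tabular}

\end{document}
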